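\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}

\title{One Slide to Edge Collapse a Filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Glisse and Pritam proved that their backward algorithm, which delays and deletes dominated edges of a flag filtration, preserves the persistence diagram~\cite{GP}. We give a self-contained proof that consists of one formula and one chain of inclusions. The formula moves weight from the two endpoints of an edge to a vertex that dominates it. The inclusions show that this motion is possible at every grade affected by a step of the algorithm. The proof uses no links, no sequence of elementary collapses, no computation with chains and no exact sequence.
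\end{abstract}

\section{Introduction}

The cost of computing persistent homology grows with the number of simplices, so it pays to shrink a filtration first. For flag filtrations, such as Vietoris--Rips filtrations, this can be done on the graph, before any higher simplex is listed. Building on the strong collapses of Barmak and Minian~\cite{BM}, Boissonnat and Pritam~\cite{BP} did so by removing \emph{dominated} edges. Glisse and Pritam~\cite{GP} then designed the \emph{backward algorithm}. Their main theorem states that its output has the same persistence diagram as its input. They derive it from four lemmas (swapping, shifting, trimming and adjacency) and from the edge collapse theorem of~\cite{BP}.

Later work offers shorter routes. Alonso, Kerber and Pritam~\cite{AKP} justify the deletion of an edge by comparing the two filtrations grade by grade through inclusion maps. At each grade they quote a collapsing theorem. Pritam~\cite{P} uses relative homology to show that an edge can be moved across any range of grades on which its link is acyclic. For a single edge collapse, Gonzalez-Diaz, Soriano-Trigueros and Torras-Casas~\cite{GST} give a chain contraction. Each of these arguments has to organize the simplices that contain the edge, either into an ordered list of free pairs or into chains.

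In this paper we show that this work can be skipped.

\begin{itemize}
\item \textbf{Sliding:} If $w$ dominates the edge $uv$, the map
\[
x\longmapsto x+\min(x_u,x_v)\,(2w-u-v)
\]
retracts the flag complex onto the flag complex without $uv$. It changes three barycentric coordinates, whatever the number and dimension of the simplices around the edge.

\item \textbf{Correctness:} At any fixed grade, a step of the algorithm either does nothing or is one such slide. Delays and deletions are a single case, and ties need no attention.

\item \textbf{Approximation:} The same argument gives the error bound for the approximate algorithm of~\cite{GP}.
\end{itemize}

We prove the theorem in full: in all dimensions, over any field, with repeated filtration values and with vertices entering at arbitrary grades. We also recover the running time $O(n_ek^3)$ of~\cite{GP}, for $n_e$ edges and maximum degree $k$, and note that $O(n_ek^2)$ suffices for the same output.

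Two ideas are borrowed. The comparison of filtrations through inclusion maps is used in~\cite{GP}, and we follow the form it takes in~\cite{AKP,P}. On a single triangle, our map is the classical retraction that realizes an elementary collapse; see~\cite{BMS,DG} for explicit formulas of this kind. Our observation is that the formula for the triangle, unchanged, works on the whole flag complex and for a whole step of the algorithm. The formula may well be folklore, but we have not seen the theorem proved in this way.

Section~\ref{sec:background} fixes the definitions. The proof is in Sections~\ref{sec:slide} and~\ref{sec:main}. Section~\ref{sec:approx} treats the approximate algorithm, and Section~\ref{sec:compare} compares the proof with the earlier ones.

\section{Background}\label{sec:background}

The notions below are standard; see~\cite{EH,Hatcher}. All graphs have their vertices in a fixed finite set~$V$.

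\paragraph{Flag complex.}
The \textbf{flag complex} $\overline{G}$ of a graph $G$ has the cliques of $G$ as its simplices. We identify each vertex with the corresponding basis vector of $\R^V$. The \textbf{geometric realization} $|\overline{G}|$ is the set of vectors $x\in\R^V$ whose coordinates are non-negative and sum to $1$, and whose \textbf{support} $\{a: x_a>0\}$ is a clique of $G$.

\paragraph{Neighborhood and domination.}
The \textbf{closed neighborhood} $N_G[a]$ of a vertex $a$ consists of $a$ and its neighbors. For an edge $e=uv$ of $G$, put $N_G[e]=N_G[u]\cap N_G[v]$. A vertex $w\notin\{u,v\}$ \textbf{dominates} $e$ if $N_G[e]\subseteq N_G[w]$. We write $G\setminus e$ for $G$ with the edge $e$ deleted and all vertices kept.

\paragraph{Flag filtration.}
Let $f$ give a \textbf{filtration value} in $\R\cup\{\infty\}$ to each vertex and each pair of vertices, with $f(uv)\geq\max(f(u),f(v))$. The value $\infty$ means that the edge is absent. For a \textbf{grade} $t\in\R$, let $G_t$ be the graph of all vertices and edges of value at most $t$. The nested complexes $\overline{G}_t$ form a \textbf{flag filtration}. We abbreviate $N_{G_t}$ to $N_t$.

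\paragraph{Persistent homology.}
The homology spaces $H_p(\overline{G}_t)$ over a field, with the maps induced by inclusion, form a \textbf{persistence module}. Its \textbf{persistence diagram} lists the intervals into which it decomposes, and depends only on its isomorphism class.

\paragraph{Deformation retract.}
A subspace $Y\subseteq X$ is a \textbf{deformation retract} of $X$ if there is a homotopy $h_\lambda:X\to X$, $0\leq\lambda\leq1$, that fixes $Y$ pointwise and satisfies $h_0=\mathrm{id}$ and $h_1(X)\subseteq Y$. This relation is transitive, since homotopies can be run one after the other. We use one textbook fact from topology: if $L$ is a subcomplex of $K$ and $|L|$ is a deformation retract of $|K|$, then the inclusion induces isomorphisms $H_p(L)\to H_p(K)$ for all $p$~\cite[Section~2.1]{Hatcher}.

\section{Sliding}\label{sec:slide}

View a point of $|\overline{G}|$ as a unit of weight spread over a clique. To remove the edge $uv$, we drain $u$ and $v$ at the same rate into a dominating vertex, until one of them is empty (Figure~\ref{fig:slide}).

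\begin{lemma}[Sliding Lemma]\label{lem:slide}
If $w$ dominates $e=uv$ in $G$, then $|\overline{G\setminus e}|$ is a deformation retract of $|\overline{G}|$.
\end{lemma}

\begin{proof}
For $x\in|\overline{G}|$ and $0\leq\lambda\leq1$, put
\begin{equation}\label{eq:slide}
m(x)=\min(x_u,x_v),\qquad h_\lambda(x)=x+\lambda\,m(x)\,(2w-u-v).
\end{equation}
This is continuous in $(\lambda,x)$, and $h_0=\mathrm{id}$. The points with $m(x)=0$ are exactly those of $|\overline{G\setminus e}|$, and they do not move. If $m(x)>0$, the support $\sigma$ of $x$ is a clique containing $u$ and $v$. Then $\sigma\subseteq N_G[e]\subseteq N_G[w]$, so $\sigma\cup\{w\}$ is a clique. The coordinates of $h_\lambda(x)$ are non-negative, sum to $1$ and vanish outside this clique, so $h_\lambda(x)\in|\overline{G}|$. Finally, $m(h_1(x))=m(x)-m(x)=0$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\fill[gray!15] (0,0)--(4,0)--(2,2)--cycle;
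\draw[dashed] (0,0)--(4,0);
\draw[very thick] (0,0)--(2,2)--(4,0);
\foreach \x/\y in {0.5/0.42,1/0.92,1.5/1.42,2/1.88,2.5/1.42,3/0.92,3.5/0.42}
  \draw[->,blue] (\x,0)--(\x,\y);
\node[left] at (0,0) {$u$};
\node[right] at (4,0) {$v$};
\node[above] at (2,2) {$w$};
\end{tikzpicture}
\caption{The slide on the triangle $uvw$. In every other simplex containing $uv$, points move in the same direction $2w-u-v$.}
\label{fig:slide}
\end{figure}

\section{Persistence simplification}\label{sec:main}

We now state the algorithm and prove the main theorem of~\cite{GP}.

\paragraph{Backward algorithm.}
The edges are visited from last to first. While the current edge is dominated at its own grade, it jumps to the next grade at which it gains a neighbor. If there is no such grade, it is deleted. In Algorithm~\ref{alg:backward}, graphs and neighborhoods always refer to the current values of $f$.

\begin{algorithm}[ht]
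\caption{The backward algorithm of Glisse and Pritam}\label{alg:backward}
\begin{algorithmic}[1]
\For{each edge $e$, in non-increasing order of input value}
  \While{$f(e)<\infty$ and some vertex dominates $e$ in $G_{f(e)}$}
    \State $f(e)\gets\min\{\,t>f(e): N_t[e]\neq N_{f(e)}[e]\,\}$ \Comment{$\min\emptyset=\infty$}\label{line:jump}
  \EndWhile
\EndFor
\State \textbf{return} the edges of finite value, with their values
\end{algorithmic}
\end{algorithm}

This is Algorithm~1 of~\cite{GP} without its data structures. There, the minimum on Line~\ref{line:jump} is read from a sorted list of the future neighbors of $e$, and an empty list corresponds to the value $\infty$. The list stays valid during the inner loop because no other edge changes its value. That loop ends, since each jump deletes $e$ or gives it a new neighbor. The values of the vertices never change.

We write $G^0_t$ and $G^c_t$ for the input and output graphs at grade $t$.

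\begin{theorem}[Correctness]\label{thm:main}
For every grade $t$, the space $|\overline{G^c_t}|$ is a deformation retract of $|\overline{G^0_t}|$. The input and output of Algorithm~\ref{alg:backward} have the same persistence diagram in every dimension.
\end{theorem}

\begin{proof}
Fix $t$, and consider an execution of Line~\ref{line:jump} that raises $f(e)$ from $s$ to $s'\leq\infty$. It changes $G_t$ only if $s\leq t<s'$, and then it deletes $e$ from $G_t$. In that case, let $w$ be the dominating vertex found by the test. Just before the jump,
\begin{equation}\label{eq:chain}
N_t[e]=N_s[e]\subseteq N_s[w]\subseteq N_t[w],
\end{equation}
by the choice of $s'$, the choice of $w$, and $s\leq t$, respectively. So $w$ dominates $e$ in $G_t$, and Lemma~\ref{lem:slide} applies. The first claim follows by transitivity.

Hence the inclusions induce isomorphisms $H_p(\overline{G^c_t})\to H_p(\overline{G^0_t})$. They commute with the maps of the two persistence modules, because those are also induced by inclusions. The modules are therefore isomorphic, and their diagrams are equal.
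\end{proof}

The order of the outer loop played no role. The theorem thus holds for any order of the edges and any number of passes.

\paragraph{Complexity.}
This paragraph is independent of the proof. Suppose that the $n_e$ edges are given in sorted order, that all degrees are at most $k$, and that adjacency lists are sorted by vertex. For an edge $e=uv$, let $C$ be the set of the fewer than $k$ vertices that are eventually adjacent to both $u$ and $v$. Sorting the vertices $z\in C$ by $\max(f(uz),f(vz))$ lists the possible jumps. There are at most $k$ domination tests, and each tries at most $k$ vertices in time $O(k)$ apiece. This gives the bound $O(n_ek^3)$ of~\cite{GP}.

To save a factor of $k$, tabulate $f$ on the pairs of $C\cup\{u,v\}$ in time $O(k^2)$, by merging adjacency lists. For each $w\in C$, maintain
\[
d(w)=\max\{\,f(wz): z\in N_{f(e)}[e],\ z\neq w\,\}.
\]
Then $w$ dominates $e$ in $G_{f(e)}$ exactly when $d(w)\leq f(e)$. A test now costs $O(k)$, and so does the update of $d$ for each new neighbor of $e$. The total is $O(n_ek^2)$.

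\section{Approximation}\label{sec:approx}

The approximate algorithm of~\cite{GP} has a parameter $\epsilon\geq0$ and visits the edges in the same order as Algorithm~\ref{alg:backward}. It first tests whether the current edge $e$ is dominated in $G_{f(e)+\epsilon}$. If not, $e$ keeps its value. If so, $f(e)$ is raised by $\epsilon$ and the inner loop is run from there. Fixing a grade again gives a direct proof of its guarantee, which is due to~\cite{GP}.

\begin{lemma}[Approximation]
The input and output modules of the approximate algorithm are $\epsilon$-interleaved.
\end{lemma}

\begin{proof}
Fix $t$, and pause the algorithm once it has handled the edges of input value greater than $t-\epsilon$. These edges have their final values and the others have not moved, so the current graph at grade $t$ is $L_t=G^c_t\cup G^0_{t-\epsilon}$. For each remaining edge, the initial raise by $\epsilon$ ends at a value at most $t$. From now on, therefore, only Line~\ref{line:jump} can change the graph at grade $t$. As in Theorem~\ref{thm:main}, the filtrations $(\overline{G^c_t})$ and $(\overline{L_t})$ have isomorphic modules. The inclusions $G^0_{t-\epsilon}\subseteq L_t\subseteq G^0_t$ provide the interleaving.
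\end{proof}

\section{Comparison}\label{sec:compare}

We list what each earlier route needs when it is written out from the definitions.

\paragraph{Swapping, shifting and trimming.}
The proof in~\cite{GP} breaks a jump into shifts between consecutive grades. After each shift it reorders the edges of equal value and re-establishes domination with the adjacency lemma. Deletion is a separate operation. Here all of this is replaced by~\eqref{eq:chain}. The edge collapse theorem, which~\cite{GP} quotes, is replaced by~\eqref{eq:slide}.

\paragraph{Elementary collapses.}
The closest argument to ours is that of~\cite[Section~3]{AKP}. It is stated for deletions and extends readily to delays. It identifies the link of $e$ as a cone and then quotes the fact that the complex collapses. To prove that fact, one pairs each simplex $\sigma\supseteq e$ that avoids $w$ with $\sigma\cup\{w\}$, orders the pairs by decreasing dimension, and checks by induction that each pair is free when its turn comes. One must then still construct a deformation retraction for an elementary collapse. This last step alone takes a formula like~\eqref{eq:slide}. Lemma~\ref{lem:slide} shows that the link, the pairing, the ordering and the induction can all be dropped.

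\paragraph{Chains.}
The criterion of~\cite[Theorem~3.4]{P} handles a whole delay at once. Its proof splits off the join of $e$ with its link, applies excision, identifies the relative chains with the shifted augmented chains of the link, and concludes with the long exact sequence of the pair. To apply it to the algorithm, one still needs~\eqref{eq:chain}, together with the acyclicity of cones. The chain contraction of~\cite[Section~6]{GST} requires a projection and a homotopy on oriented simplices and a check of the identities between them. It too must be combined with~\eqref{eq:chain}. Both routes are algebraic, whereas~\eqref{eq:slide} also gives the homotopy type.

\paragraph{Scope.}
The longer arguments have other uses. A sequence of collapses records the simple homotopy type, and the criterion of~\cite{P} also covers edges that are not dominated. Neither feature is needed for the theorem of~\cite{GP}.

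\end{document}
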